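\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\calm}{{\cal M}}
\newcommand{\caln}{{\cal N}}
\newcommand{\calj}{{\cal J}}

\begin{document}

\title{The six generalized polarizabilities of the proton\\
from unpolarized virtual Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry the low energy expansion of the unpolarized $(e,e'\gamma)$ cross
section one order beyond the usual formula, for coplanar kinematics.
The unknown higher multipoles multiply the soft photon factor and can be
separated by their angular dependence. Two new structure functions remain, and
they involve only the six dipole generalized polarizabilities and the elastic
form factors. With two beam energies they lead to a closed expression for all
six polarizabilities. Time reversal allows one to trade the second energy for
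one more order of the expansion. Thus the unpolarized cross section at a single
beam energy determines, without any model, the quantities which have so far
been thought to require double polarization experiments.
\end{abstract}

\tableofcontents

\section{INTRODUCTION}

When the photon emitted in the reaction $e+p\to e'+p'+\gamma$ is soft, it acts
on the proton as a static field, and the electron probes the charge and the
current which this field induces. The form factors of the induced current are
the generalized polarizabilities (GP's) of Virtual Compton Scattering (VCS).
Guichon, Liu and Thomas introduced them for the nucleon \cite{GLT}, and Drechsel
{\it et al.} \cite{Dre97,Dre98} showed that six are independent. Two of them
are the electric and magnetic GP's $\alpha(Q^2)$ and $\beta(Q^2)$. The other four
depend on the spin.

The way to measure them was laid down by Guichon and Vanderhaeghen
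\cite{GV,Vdh97}. One subtracts the known Bethe-Heitler (BH) and Born
contributions and keeps the leading term of what remains, which is of order zero
in the photon energy. In the unpolarized cross section this term contains three
structure functions, $P_{LL}$, $P_{TT}$ and $P_{LT}$, and two beam energies are
used to separate the first two. The three other combinations of GP's are to be
obtained with a polarized beam and a recoil polarimeter.

This is still the accepted picture \cite{FPS}. The unpolarized experiments, from
the first one at MAMI \cite{Roche} to the recent one at Jefferson Lab \cite{Li},
have been used to extract $P_{LL}-P_{TT}/\varepsilon$ and $P_{LT}$, or directly
$\alpha$ and $\beta$. A double polarization measurement has been made
\cite{Doria}, but the spin GP's have not been separated. This affects the scalar
GP's too, because $P_{LT}$ is the sum of a term in $\beta$ and of a spin GP.
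In practice the spin GP's are calculated from dispersion relations and pion
production amplitudes \cite{Pas01,Dan26}, and only $\alpha$ and $\beta$ are
fitted.

The next terms of the expansion look useless at first sight, since they contain
new unknown multipoles. We show that these multipoles can be eliminated. Let
$\omega$ be the photon energy in a frame defined in Section 2, and consider the
unpolarized cross section for an electron beam, in coplanar kinematics, at one
value $Q^2>0$ where the elastic form factors satisfy $0<G_E\le G_M$. Our results
are the following.

\begin{itemize}
\item At one beam energy, the terms of order $\omega^0$ and $\omega^1$ give
$P_{LL}$, $P_{TT}$ and $P_{LT}$ separately, together with two new linear
combinations of the GP's.
\item At any two different beam energies, the same terms determine {\em all six}
GP's. The solution is explicit, Eqs.~(\ref{beta}, \ref{rest}).
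\item At a single beam energy, the terms up to order $\omega^2$ determine
{\em all six} GP's, through the same formulae.
\item For coplanar data these orders cannot be lowered. The order $\omega^0$
is insufficient with any number of energies, and the order $\omega^1$ is
insufficient with one.
\end{itemize}

No assumption is made on the size of the higher multipoles. As in
Ref.~\cite{GV}, we suppose that the coefficients of the expansion can be
obtained from the data. We do not study the accuracy which this requires.

Several ingredients are known. The expansion of the BH and Born amplitudes is
that of Low \cite{Low} and of Burnett and Kroll \cite{BK}. The description of the
GP's by Breit frame fields is due to L'vov {\it et al.} \cite{Lvov} for spin zero.
Gorchtein \cite{Gor} extended it to the nucleon and stressed the interest of a
crossing symmetric low energy limit. The symmetry which we use in Section 2.5 is
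the counterpart, for the cross section, of the crossing relations of
Ref.~\cite{Dre98}. In real Compton scattering the spin polarizabilities are known
to contribute to the unpolarized cross section at higher order \cite{Bab}.
What is new here, to our knowledge, is the elimination of the higher multipoles,
the two structure functions which it leaves, and the inversion.

Section 2 contains the notations and hypotheses. In Section 3 we compute the
cross section to order $\omega$. In Section 4 we solve for the GP's, and Section 5
discusses the scope of the result. The connection with the usual multipoles and
the Dirac algebra are in the two appendices.

\section{PRELIMINARIES}

\subsection{Conventions and hypotheses}

Units, metric and spinors are those of Ref.~\cite{GV}. The proton has mass $m$
and magnetic moment $\mu=1+\kappa$, with $\kappa=1.79$. We work to lowest order in
the charge $e$ and neglect the electron mass. The strong interaction is supposed
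invariant under parity and time reversal, and the elastic form factors are
supposed known. We define
\begin{equation}
\tau=\frac{Q^2}{4m^2},\quad \eta=\sqrt{\tau},\quad \zeta=\sqrt{1+\tau},\quad
v=\frac{\eta}{\zeta},\quad g=\eta\,G_M ,
\end{equation}
with $G_E=F_1-\tau F_2$ and $G_M=F_1+F_2$. Unless otherwise stated the form
factors are taken at $Q^2$, and a dot stands for $Q^2\,d/dQ^2$. The condition
\begin{equation}
0<G_E\le G_M , \label{hyp}
\end{equation}
which implies $F_2\geq0$, is needed only in Section 4. It holds for the proton at
all the values of $Q^2$ where the GP's have been studied experimentally.

\subsection{Kinematics}

The electron momenta are $k,k'$, the proton momenta $p,p'$, and the photon
momentum $q'$. We put $q=k-k'$, $Q^2=-q^2$, $t=(q-q')^2$, $K=(k+k')/2$ and
$P=(p+p')/2$. We use the frame where $q$ is purely spatial and $\vec P$ is
parallel to it. For a coplanar event
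\begin{equation}
\begin{array}{ll}
q=(0,0,0,Q),&\quad K=K^0(1,r,0,0),\quad K^0=Q/2s,\\[2pt]
P=(P^0,0,0,P^z),&\quad q'=\omega(1,\vec n),\quad \vec n=(x,0,z),
\end{array}
\label{frame}
\end{equation}
where
\begin{equation}
r=\cos\psi,\quad s=\sin\psi,\quad x=\cos\vartheta,\quad z=\sin\vartheta .
\end{equation}
Here $0<\psi<\pi/2$, and $\vartheta$ covers the full circle except for the
electron directions $\pm\psi$. The letter $s$ never denotes a Mandelstam variable.
The proton mass shell conditions give
\begin{equation}
P^z=-\frac{\omega P^0}{Q-\omega z},\qquad
(P^0)^2-(P^z)^2=m^2\zeta^2-\frac{Q\omega z}{2}. \label{P}
\end{equation}
The independent variables are thus $(Q^2,s,\omega,\vartheta)$. At fixed $(Q^2,s)$
the electron momenta do not depend on $q'$, and the proton momenta are analytic
in $q'^\mu$ near zero. For $\omega=0$ we are in the Breit frame of elastic
scattering, the proton has velocity $\mp v$ before and after the collision, and
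the usual polarization parameter is $\varepsilon=(1-s^2)/(1+s^2)$.

The polarization vector of the real photon is $A^\mu=(0,\vec A)$, with
$\vec A_\parallel=(z,0,-x)$ or $\vec A_\perp=(0,1,0)$. The corresponding fields are
\begin{equation}
\vec E=-i\omega\vec A,\qquad \vec B=-i\omega\,\vec n\times\vec A .
\end{equation}

\subsection{BH, Born and non Born amplitudes}

Let $\Gamma^\nu(\Delta)=F_1\gamma^\nu+iF_2\sigma^{\nu\rho}\Delta_\rho/2m$, with the
form factors at $-\Delta^2$, and let $j^\nu=\bar u(k')\gamma^\nu u(k)$ and
$J^\nu=\bar u(p')\Gamma^\nu(q-q')u(p)$. The amplitude is
\begin{equation}
T=e^3A_\mu\left[\frac{1}{q^2}\left(H_B^{\mu\nu}+H_{NB}^{\mu\nu}\right)j_\nu
-\frac1t\,L^{\mu\nu}J_\nu\right], \label{T}
\end{equation}
with the Born tensor
\begin{equation}
H_B^{\mu\nu}=\bar u(p')\left[\Gamma^\mu(-q')
\frac{\gamma\cdot(p'+q')+m}{2p'\cdot q'}\Gamma^\nu(q)
-\Gamma^\nu(q)\frac{\gamma\cdot(p-q')+m}{2p\cdot q'}\Gamma^\mu(-q')\right]u(p).
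\end{equation}
The BH tensor $L^{\mu\nu}$ has the same form with $(p,p',m,\Gamma)$ replaced by
$(k,k',0,\gamma)$. We take from Refs.~\cite{GLT,GV} that the non Born tensor
$H_{NB}$ is gauge invariant by itself, analytic in $q'^\mu$ near $q'=0$, and
zero at that point.

Up to a known phase space factor the unpolarized cross section is
$\calm=\frac14\sum|T|^2$, the sum running over all spins. The quantity to be
analysed is
\begin{equation}
\Delta\calm=\calm-\calm^{\rm BH+Born}.
\end{equation}

\subsection{The induced current}

To first order in $\omega$ one has $A_\mu H_{NB}^{\mu\nu}=\calj^\nu$, where the
induced current $\calj^\nu$ is linear in the fields. In our frame the six GP's of
Refs.~\cite{Dre98,GV} appear in the form
\begin{equation}
\begin{aligned}
\calj^0&=i\chi_1E_z+\chi_3\,(\sigma_xB_x+\sigma_yB_y)+\chi_6\,\sigma_zB_z,\\
\vec\calj&=\hat z\times\left(i\chi_2\vec B+\chi_4E_z\,\vec\sigma
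+\chi_5\,\sigma_z\vec E\right),
\end{aligned}
\label{induced}
\end{equation}
where $\vec\sigma$ acts on the rest frame spin of the proton and the $\chi_i$ are
real functions of $Q^2$. With $\caln=2m\sqrt{1+2\tau}$ and $\tilde q_0=-2m\tau$ they
are (see App.~A)
\begin{equation}
\begin{aligned}
\chi_1&=-\sqrt{3/2}\;\caln Q\,P^{(01,01)0},\qquad&
\chi_4&=-3m\caln\zeta^2\left(P^{(11,11)1}-\sqrt2\,\tilde q_0P^{(01,12)1}\right),\\
\chi_2&=\sqrt{3/8}\;\caln Q\,P^{(11,11)0},&
\chi_5&=3m\caln\zeta\,P^{(11,11)1},\\
\chi_3&=-3m\caln\,P^{(01,01)1},&
\chi_6&=-3m\caln\zeta\left(P^{(01,01)1}-\sqrt{3/2}\,\tilde q_0P^{(11,02)1}\right).
\end{aligned}
\label{dict}
\end{equation}
These relations are invertible for $Q^2>0$, so to know the $\chi_i$ is to know the
six GP's. In Gauss units $\alpha(Q^2)=\alpha_{QED}\chi_1/\caln Q$ and
$\beta(Q^2)=-\alpha_{QED}\chi_2/\caln Q$. The three usual structure functions are
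given by
\begin{equation}
G_E\chi_1=\frac{\eta\caln}{2}P_{LL},\qquad g\chi_4=-\frac{\eta\caln}{2}P_{TT},\qquad
X\equiv G_E\chi_2+g\chi_3=v\,\caln P_{LT}. \label{usual}
\end{equation}

\subsection{A symmetry of the cross section}

Parity and time reversal together imply that the spin summed $|T|^2$ is the same
for $e(k)\,p(p)\to e(k')\,p(p')\,\gamma(q')$ and for the inverse reaction. In the
inverse reaction the photon is absorbed. Its amplitude is therefore given by
Eq.~(\ref{T}) with $k\leftrightarrow k'$, $p\leftrightarrow p'$ and $q'\to-q'$.
Since $H_{NB}$ is analytic at $q'=0$, emission and absorption are described by
the same Taylor series.

This substitution leaves $K$ and $P$ unchanged and reverses $q$ and $q'$. A
rotation by $\pi$ around the $x$ axis restores the form (\ref{frame}), with the same
$(Q^2,s)$ and with $q'=-\omega(1,x,0,-z)$. The argument applies also to the BH and
Born terms alone, so that
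\begin{equation}
\Delta\calm(s,\omega,\vartheta)=\Delta\calm(s,-\omega,-\vartheta). \label{sym}
\end{equation}
Hence in the expansion at fixed $(Q^2,s,\vartheta)$,
\begin{equation}
\Delta\calm=\calm_0+\omega\calm_1+\omega^2\calm_2+\cdots , \label{exp}
\end{equation}
{\em the coefficient $\calm_n$ has parity $(-1)^n$ under $z\to-z$.}

\section{THE CROSS SECTION AT NEXT ORDER}

\subsection{Introduction}

The physical idea is simple. At leading order the induced current interferes
with the radiation of the accelerated charges. This radiation does not act on
the spins, so it selects the part of $\calj^\nu$ which has the spin structure of
the elastic current. At the next order the magnetic moments radiate too. The proton
moment precesses in the field, which brings in the other spin structures:
{\em the soft photon plays the role of the polarimeter.}

At the same order the higher multipoles of the induced current appear. However
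they interfere only with the radiation of the charges, and their contribution is
therefore proportional to the classical soft photon factor. This factor has
zeros, real or complex, which the magnetic radiation does not share. The two
effects can thus be told apart.

\subsection{Low energy expansion of the amplitudes}

Let $h=\pm1$ be twice the electron helicity. Up to a phase,
$j^\nu=2K^0\hat\jmath^{\,\nu}$ with $\hat\jmath=(r,1,ihs,0)$. At $\omega=0$ the
proton current is $J=2m(G_E,\,ig\sigma_y,\,-ig\sigma_x,\,0)$, so the elastic
amplitude is proportional to
\begin{equation}
M_0=\frac{\hat\jmath\cdot J}{2m}=rG_E-ig\sigma_y-hsg\,\sigma_x .
\end{equation}
We define the soft photon factor by
\begin{equation}
S=\omega\,A\cdot(S_p-S_e),\qquad
S_p=\frac{p'}{p'\cdot q'}-\frac{p}{p\cdot q'},\qquad
S_e=\frac{k'}{k'\cdot q'}-\frac{k}{k\cdot q'} .
\end{equation}
It vanishes for $A_\perp$. From now on $S$ denotes its value for $A_\parallel$,
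\begin{equation}
S=\frac{QP^0x}{(P^0-P^zz)^2-Q^2z^2/4}+\frac{2s}{x-r}=S_0+\omega S_1+O(\omega^2).
\label{S}
\end{equation}
By Eq.~(\ref{P}), $S_1$ is odd in $z$. The leading term is
\begin{equation}
S_0=\frac{2\eta\zeta x}{D}+\frac{2s}{x-r}=\frac{2Z(x)}{D\,(x-r)}, \label{S0}
\end{equation}
with
\begin{equation}
D=1+\tau x^2,\qquad Z(x)=\eta\zeta\left[(1+sv)x^2-rx\right]+s . \label{Z}
\end{equation}

The sum of the BH and Born amplitudes can be written
\begin{equation}
\begin{aligned}
T^{\rm BH+Born}_\parallel&=\frac{4me^3K^0}{q^2}
\left[\frac S\omega\,M+M^e_\parallel+M^p_\parallel+O(\omega)\right],\\
T^{\rm BH+Born}_\perp&=\frac{4me^3K^0}{q^2}\left[M^e_\perp+M^p_\perp+O(\omega)\right].
\end{aligned}
\label{low}
\end{equation}
Here $M=(q^2/t)\,\hat\jmath\cdot J/2m$ is analytic in $q'^\mu$ and equal to $M_0$
at $q'=0$. The terms of order $\omega^0$ are computed in App.~B. For the electron
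they are
\begin{align}
mM^e_\parallel&=\frac{sz}{\eta(r-x)}\,M_0, \label{Mepar}\\
mM^e_\perp&=\frac{is}{\eta(r-x)}
\left[g(1-rx)\sigma_x-hs\,(xG_E-ig\sigma_y)\right], \label{Meperp}
\end{align}
and for the proton
\begin{align}
mM^p_\parallel&=hsg\left(\frac{\zeta^2x^2}{D}-\mu\right)\sigma_z
+\frac{\zeta z}{D}\left[F_1-ir\eta F_2\sigma_y+2x(\dot M_0-M_0)\right],
\label{Mppar}\\
mM^p_\perp&=i\zeta\,(hsF_1+r\eta F_2\sigma_x)\nonumber\\
&\quad-\frac{i\mu}{D}\left[\zeta hsg\,x(\eta x+i\sigma_y)
+(g-\eta rxG_E)(\zeta x\sigma_x+z\sigma_z)\right], \label{Mpperp}
\end{align}
where $\dot M_0$ is taken at fixed $s$.

The non Born amplitude is $T^{NB}=(2e^3K^0/q^2)N$, with
$N=A_\mu H_{NB}^{\mu\nu}\hat\jmath_\nu=\omega N^{(1)}+\omega^2N^{(2)}+\cdots$.
From Eq.~(\ref{induced}) we get
\begin{equation}
\begin{aligned}
N^{(1)}_\parallel&=\chi_2-rx\chi_1-i(r\chi_3-x\chi_4)\sigma_y
+hs\,(x\chi_4\sigma_x-z\chi_5\sigma_z),\\
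N^{(1)}_\perp&=i\left[hsz\chi_2+rz\chi_3\sigma_x-(\chi_5+rx\chi_6)\sigma_z\right].
\end{aligned}
\label{N}
\end{equation}

\subsection{The interference term}

The square of $T^{NB}$ is of order $\omega^2$, so only the interference matters
here. For two spin matrices we denote by $\langle M,N\rangle$ the average over $h$
of $\frac12{\rm Re\,Tr}\,M^\dagger N$. With $C=4me^6/(s^2Q^2)$ we have
\begin{equation}
\Delta\calm=C\left\{S\,W+\omega\,(S_0\,w+R)+O(\omega^2)\right\}, \label{DM}
\end{equation}
where $W$, $w$ and $R$ are defined by
\begin{align}
\langle M,N_\parallel\rangle&=\omega W+\omega^2w+O(\omega^3),\\
R&=\langle M^e_\parallel+M^p_\parallel,N^{(1)}_\parallel\rangle
+\langle M^e_\perp+M^p_\perp,N^{(1)}_\perp\rangle .
\end{align}
The first one is
\begin{equation}
W=rX-x\left[r^2G_E\chi_1+(1+s^2)\,g\chi_4\right]. \label{W}
\end{equation}
With Eq.~(\ref{usual}), $\calm_0=CS_0W$ is the coplanar case of the formula in
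Section 3.8 of Ref.~\cite{GV}, with the same sign and normalization.

The traces in $R$ are immediate from Eqs.~(\ref{Mepar})--(\ref{N}). We put
$\tilde\chi_6=\chi_6-\zeta\chi_3$, and we let $\dot W$ be $W$ with $(G_E,g)$ replaced
by $(\dot G_E,\dot g)$, the $\chi_i$ being left unchanged. The electron terms give
\begin{equation}
\frac{mR^e}{z}=\frac{s\,W_e}{\eta(r-x)},\qquad
W_e=W+r(1-rx)\,g\chi_3-s^2xG_E\chi_2 . \label{Re}
\end{equation}
The proton terms give, for the two photon polarizations,
\begin{align}
\frac{mR^p_\parallel}{z}&=s^2g\chi_5\left(\mu-\frac{\zeta^2x^2}{D}\right)\nonumber\\
&\quad+\frac{\zeta}{D}\left[F_1(\chi_2-rx\chi_1)+r\eta F_2(r\chi_3-x\chi_4)
+2x(\dot W-W)\right],\label{Rpar}\\
\frac{mR^p_\perp}{z}&=\zeta\left(s^2F_1\chi_2+r^2\eta F_2\chi_3\right)\nonumber\\
&\quad+\frac{\mu}{D}\left[(g-\eta rxG_E)(\chi_5+rx\tilde\chi_6)
-\eta\zeta s^2gx^2\chi_2\right].\label{Rperp}
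\end{align}
So $R=R^e+R^p_\parallel+R^p_\perp$ is odd in $z$, and it contains nothing but the
six GP's and the form factors.

\subsection{The higher multipoles}

The unknown amplitude $N^{(2)}$ enters Eq.~(\ref{DM}) only through $w$. We now
show that
\begin{equation}
w=z\,(w_0+w_1x), \label{w}
\end{equation}
where $w_0$ and $w_1$ are smooth functions of $s$, independent of $\vartheta$.

Write $N^{(2)}=A_\mu N^\mu$. By analyticity the components $N^\mu$ are
trigonometric polynomials in $\vartheta$ of degree at most two. Gauge invariance
gives $xN^x+zN^z=N^0$, so the coefficients of $e^{\pm3i\vartheta}$ in $xN^x+zN^z$
vanish. The coefficients of $e^{\pm3i\vartheta}$ in $zN^x-xN^z=-N^{(2)}_\parallel$
are the same ones multiplied by $\mp i$. Hence $N^{(2)}_\parallel$ has degree at most
two. The rest of $w$ is the product of $N^{(1)}_\parallel$ with the first order term
of $M$, and each of these has degree at most one. So $w$ has degree at most two.

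Finally $\calm_1=C(S_1W+S_0w+R)$ is odd in $z$ by Section 2.5. Since $S_1W$ and $R$
are odd and $S_0$ is even, $w$ is odd. This proves Eq.~(\ref{w}).

\subsection{Observables}

Any part of $R$ of the form $zS_0\times(\hbox{linear function of }x)$ can be
absorbed in $w_0$ and $w_1$. We use this freedom twice. First, Eq.~(\ref{S0}) reads
$s/(r-x)=\eta\zeta x/D-S_0/2$, and $W_e$ is linear in $x$. So we may replace
$mR^e/z$ by $\zeta xW_e/D$. Adding Eqs.~(\ref{Rpar}, \ref{Rperp}) and collecting
the powers of $x$, we find that $R$ is replaced by $z\,\Pi(x)/mD$ with
\begin{equation}
\Pi(x)=r^2U_1+s^2U_2+rU_3\,x+(r^2U_4+s^2U_5)\,x^2 .
\end{equation}
The coefficients depend only on $Q^2$. Using $2\dot g=g+2\eta\dot G_M$, they are
\begin{equation}
\begin{aligned}
U_1&=\zeta F_1\chi_2+\mu g\chi_5+2\eta\zeta F_2\chi_3,\\
U_2&=2\,(\zeta F_1\chi_2+\mu g\chi_5),\\
U_3&=\zeta\left[(2\dot G_E-G_E)\chi_2+\eta(2\dot G_M+G_M)\chi_3
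-F_1\chi_1-\eta F_2\chi_4\right]\\
&\quad+\mu\,(g\tilde\chi_6-\eta G_E\chi_5),\\
U_4&=\zeta\left[(G_E-2\dot G_E)\chi_1-2\eta\dot G_M\chi_4
+\eta(\tau F_2-G_M)\chi_3\right]-\mu\eta G_E\tilde\chi_6,\\
U_5&=\zeta\left[(\tau F_1-G_E-\mu\tau G_M)\chi_2-4\eta\dot G_M\chi_4\right]
+(\kappa\tau-1)\,g\chi_5 .
\end{aligned}
\label{U}
\end{equation}
Second, $Z/D=(x-r)S_0/2$, so we may add to $\Pi$ any multiple of $Z$. Adding
$U_3Z/\eta\zeta$ removes the term linear in $x$. With redefined $w_0,w_1$, the result is
\begin{equation}
\Delta\calm=C\left\{S\,W+\omega z\left[\frac{\Phi_0+\Phi_2x^2}{mD}
+S_0\,(w_0+w_1x)\right]+O(\omega^2)\right\}, \label{main}
\end{equation}
where the two new structure functions are
\begin{equation}
\Phi_0(s)=r^2U_1+s^2U_2+\frac{s}{\eta\zeta}U_3,\qquad
\Phi_2(s)=r^2U_4+s^2U_5+(1+sv)\,U_3 . \label{Phi}
\end{equation}

The four angular functions which multiply $\Phi_0,\Phi_2,w_0,w_1$ are linearly
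independent. Indeed, if the square bracket in Eq.~(\ref{main}) vanishes on an
interval of angles, the pole of $S_0$ at $x=r$ gives $w_0=-rw_1$. One is left with
$\Phi_0+\Phi_2x^2+2mw_1Z(x)=0$. The term linear in $x$ gives $w_1=0$, and then
$\Phi_0=\Phi_2=0$. We conclude that {\em $\calm_0$ and $\calm_1$ determine $\Phi_0$
and $\Phi_2$, whatever the higher multipoles are.}

For $\eta\zeta r^2\geq4s(1+sv)$, that is for $\varepsilon$ close enough to 1, the roots
of $Z$ are real and lie between $0$ and $r$. They are planar radiation zeros of
the kind found in Ref.~\cite{HS} for lepton-quark scattering. At these angles the
higher multipoles drop out of $\calm_1$ without any fit. The argument above does
not need the roots to be real.

\section{THE DETERMINATION OF THE POLARIZABILITIES}

\subsection{Introduction}

At a given $s$, Eq.~(\ref{main}) provides four numbers, namely the two
coefficients of $W$ and $\Phi_0,\Phi_2$. To reach six GP's we need some
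information on the dependence on $s$. A second beam energy supplies it, but so
does the symmetry (\ref{sym}). This symmetry exchanges the initial and final
states, and so it relates a measurement at given $p\cdot k$ to one at given
$p'\cdot k'$. These two invariants differ at order $\omega$. One beam energy
therefore gives access to two neighbouring values of $s$.

\subsection{The cross section at fixed beam energy}

The laboratory beam energy is given by
\begin{equation}
mE_{lab}=p\cdot k=\frac{QP^0}{2s}+\frac{(P+K)\cdot q'}{2}+\frac{Q^2+q\cdot q'}{4}.
\end{equation}
We solve for $s$ at fixed $(E_{lab},Q^2)$, using $P^0=m\zeta-v\omega z/2+O(\omega^2)$:
\begin{equation}
s=s_1+\omega\,(\xi+\xi'z)+\omega^2\xi_2(\vartheta)+\cdots,\qquad
s_1=\frac{Qm\zeta}{2mE_{lab}-Q^2/2}.
\end{equation}
The function $\xi_2$ is known from kinematics and, with $r_1=\sqrt{1-s_1^2}$,
\begin{equation}
\xi=\frac{s_1}{Q}\left[s_1+v(1-r_1x)\right]>0,\qquad
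\xi'=-\frac{s_1v}{Q}\,(s_1+v).
\end{equation}
Different beam energies give different values of $s_1$.

Let $\sum_n\omega^n\calm_n^{\rm exp}(\vartheta)$ be the expansion of $\Delta\calm$ at
fixed $(E_{lab},Q^2,\vartheta)$. We insert $s$ in Eq.~(\ref{exp}) and separate the
parts even and odd in $z$. Because $\calm_n$ has parity $(-1)^n$, we get
\begin{align}
\calm_0^{\rm exp}&=\calm_0, \label{d0}\\
\calm_1^{\rm exp}\big|_{\rm even}&=\xi\,\partial_s\calm_0, \label{d1e}\\
\calm_1^{\rm exp}\big|_{\rm odd}&=\calm_1+\xi'z\,\partial_s\calm_0, \label{d1o}\\
\calm_2^{\rm exp}\big|_{\rm odd}&=\xi\,\partial_s\calm_1
+\xi_2\big|_{\rm odd}\,\partial_s\calm_0+\xi\xi'z\,\partial_s^2\calm_0, \label{d2}
\end{align}
where the right hand sides are taken at $s=s_1$. The coefficient $\calm_2$, which
contains the third order multipoles and the square of $T^{NB}$, is even. It is
absent from these four equations.

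Since $C$ and $S_0$ are known, Eqs.~(\ref{d0}, \ref{d1e}) give $W$ and
$\partial_sW$ at $s_1$. By Eq.~(\ref{W}) this yields $X$ and the value and slope of
\[
G_E\chi_1+g\chi_4+s^2(g\chi_4-G_E\chi_1).
\]
So $\chi_1$, $\chi_4$ and $X$ are determined, and $\calm_0$ is then known for all $s$.
In particular {\em $P_{LL}$ and $P_{TT}$ are separated, and $\alpha(Q^2)$ is
obtained, with a single beam energy.}

Next, Eq.~(\ref{d1o}) gives $\calm_1$ at $s_1$, hence $\Phi_0(s_1)$ and $\Phi_2(s_1)$.
Finally Eq.~(\ref{d2}) gives $\partial_s\calm_1$ at $s_1$, because $\xi\neq0$. By the
linear independence shown in Section 3.5, one can choose four angles at which
Eq.~(\ref{main}) is an invertible linear system for $(\Phi_0,\Phi_2,w_0,w_1)$.
The matrix of this system is a known smooth function of $s$. Thus $\calm_1$ and
$\partial_s\calm_1$ determine $\partial_s\Phi_0$ and $\partial_s\Phi_2$ at $s_1$.

\subsection{Solution for the six polarizabilities}

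We can now treat the two situations together. In both we know $\chi_1,\chi_4$ and
$X$. With two energies and the order $\omega$, we know $\Phi_0$ and $\Phi_2$ at two
points $s_1\neq s_2$. With one energy and the order $\omega^2$, we know their values
and slopes at $s_1$, and we put $s_2=s_1$. In either case the polynomials
$\Phi_0(s)$ and $\Phi_2(s)$ are known modulo $(s-s_1)(s-s_2)$.

Define $s_+=s_1+s_2>0$ and $s_\times=s_1s_2<1$. Modulo $(s-s_1)(s-s_2)$ one has
$s_+s\equiv s_\times r^2+(1+s_\times)s^2$. With $\ell=U_3/(\eta\zeta s_+)$,
Eq.~(\ref{Phi}) becomes
\begin{equation}
\Phi_0\equiv r^2V_1+s^2V_2,\qquad \Phi_2\equiv r^2V_4+s^2V_5, \label{interp}
\end{equation}
where
\begin{equation}
\begin{aligned}
V_1&=U_1+s_\times\ell,&\qquad V_4&=U_4+(\eta\zeta s_++\tau s_\times)\,\ell,\\
V_2&=U_2+(1+s_\times)\,\ell,& V_5&=U_5+\left(\eta\zeta s_++\tau(1+s_\times)\right)\ell .
\end{aligned}
\label{V}
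\end{equation}
The right hand sides of Eq.~(\ref{interp}) are linear in $s^2$. The four numbers
$V_i$ are therefore fixed by the data, by linear interpolation in $s^2$, or by
the tangent when $s_1=s_2$.

We form two measured combinations from which $\chi_5$ and $\chi_6$ are absent,
\begin{equation}
Y_1=2V_1-V_2,\qquad
Y_2=V_5+\frac{1-\kappa\tau}{2\mu}\,V_2+4\eta\zeta\dot G_M\chi_4 .
\end{equation}
From Eqs.~(\ref{U}, \ref{V}) and the identity $(1+\tau)F_1=G_E+\tau G_M$, we find
\begin{equation}
Y_1=4\eta\zeta F_2\chi_3-(1-s_\times)\,\ell,\qquad
Y_2=-\zeta\Lambda_1\chi_2+\Lambda_2\,\ell, \label{Y}
\end{equation}
with
\begin{equation}
\Lambda_1=\frac{\kappa}{\mu}\left[G_E+(\mu+1)\tau G_M\right],\qquad
\Lambda_2=\eta\zeta s_++(1+s_\times)\,\frac{1+(\mu+1)\tau}{2\mu}.
\end{equation}
Eliminating $\ell$ and using $g\chi_3=X-G_E\chi_2$ gives
\begin{equation}
\chi_2=\frac{4\zeta F_2\Lambda_2X-G_M\left[\Lambda_2Y_1+(1-s_\times)Y_2\right]}
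{\zeta\left[4G_EF_2\Lambda_2+(1-s_\times)G_M\Lambda_1\right]} . \label{beta}
\end{equation}
Since $\kappa>0$, the condition (\ref{hyp}) makes $\Lambda_1$ and $\Lambda_2$ positive
and $F_2$ non negative. {\em The denominator is therefore strictly positive for
every choice of the beam energies.} Eq.~(\ref{beta}) is a model independent
expression for the magnetic GP $\beta(Q^2)$. The other unknowns follow in turn:
\begin{equation}
\begin{aligned}
\chi_3&=\frac{X-G_E\chi_2}{g},\qquad
\ell=\frac{4\eta\zeta F_2\chi_3-Y_1}{1-s_\times},\qquad
\chi_5=\frac{V_2-(1+s_\times)\ell-2\zeta F_1\chi_2}{2\mu g},\\
\chi_6&=\zeta\chi_3+\frac{1}{\mu\eta G_E}\Big\{(\eta\zeta s_++\tau s_\times)\,\ell-V_4\\
&\hspace{2.6cm}+\zeta\left[(G_E-2\dot G_E)\chi_1-2\eta\dot G_M\chi_4
+\eta(\tau F_2-G_M)\chi_3\right]\Big\}.
\end{aligned}
\label{rest}
\end{equation}
No denominator vanishes. Together with Eq.~(\ref{dict}) this proves our main result:
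{\em the coplanar unpolarized cross section determines the six GP's, if it is known
to order $\omega$ at two beam energies, or to order $\omega^2$ at one.}

We have not used the expression of $U_3$ in Eq.~(\ref{U}). It must equal
$\eta\zeta s_+\ell$, which is a relation among measured quantities and can serve as
a test of the analysis.

\subsection{The lower orders are not sufficient}

Here we need to know that any real values of the six $\chi_i$ are compatible with
the hypotheses of Section 2. This follows from the covariant decomposition of
Ref.~\cite{Dre98}. There $H_{NB}$ is written with twelve invariant amplitudes free
of kinematical constraints, and the GP's are six independent combinations of their
values at $q'=0$.

At order $\omega^0$ only $\chi_1,\chi_4$ and $X$ appear, whatever the beam energy. So
three GP's remain free, as is well known.

Consider now one beam energy and the order $\omega$. The coefficients
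$\calm_0^{\rm exp}$ and $\calm_1^{\rm exp}$ are linear in $H_{NB}$. The five
homogeneous conditions
\[
\chi_1=\chi_4=X=\Phi_0(s_1)=\Phi_2(s_1)=0
\]
have a non zero solution for the six $\chi_i$. Let $H_a$ be a non Born tensor with
these GP's. It gives $\calm_0=0$ for all $s$, and $\calm_1=CzS_0(w_0+w_1x)$ at $s_1$.

Let $H_b$ be another one, whose only non zero GP's are $\chi_1^b$ and $\chi_2^b$. The
tensor $(q\cdot q')H_b$ obeys the same symmetries and has no GP's. Since
$q\cdot q'=-Q\omega z$, it contributes $-CQrG_E\,zS_0(\chi_2^b-rx\chi_1^b)$ to
$\calm_1$. We can choose $\chi^b_1$ and $\chi^b_2$ so that this cancels the
contribution of $H_a$. Adding $H_a+(q\cdot q')H_b$ to any non Born tensor then
changes the GP's, but leaves $\calm_0^{\rm exp}$ and $\calm_1^{\rm exp}$ unchanged at
all coplanar angles.

\section{OUTLOOK AND PERSPECTIVES}

The restriction of unpolarized VCS to three structure functions is a property of
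the leading term of the low energy expansion. It is not a property of the cross
section. Coplanar measurements at one beam energy contain all six GP's. In
particular $\beta(Q^2)$ can be separated from the spin part of $P_{LT}$ with no input
other than the elastic form factors.

This is a statement about exact data, and we have made no numerical study. The
effect of the GP's below the pion threshold is typically 10--15\% of the cross
section \cite{GV}, and we rely on corrections to this effect. The solution also
divides by $G_E$ and by $g$, so it should lose accuracy where either is small. We do
not claim that the method is at present competitive with the dispersive analysis
or with a polarization experiment. The version with two well separated energies
should be the easier one, since it stops at order $\omega$. Radiative corrections
\cite{RC}, including two photon exchange, have to be removed beforehand, as in the
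usual analysis.

Even without the full inversion, Eq.~(\ref{main}) can be put to use. It describes
the first correction to the usual formula with four parameters at each
$(Q^2,\varepsilon)$. Two of them are fixed by the GP's, so they offer a test of the
spin GP's which are taken from theory in current fits. The extension to events
out of plane, which might improve the sensitivity, remains to be done.

\appendix

\section{Connection with the multipole expansion}

At threshold the $\gamma^*p$ center of mass frame is the rest frame of the final
proton. It moves with velocity $v\hat z$ in our frame, and there the virtual photon
has momentum ${\rm q}=Q\zeta$ and energy $\tilde q_0=-v\,{\rm q}$. The boost does not
affect the spin states. It leaves $\calj^x,\calj^y$ unchanged and multiplies
$\calj^0$ by $\zeta$.

Let the real photon have momentum ${\rm q}'(\sin\theta,0,\cos\theta)$ in the center of
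mass frame, and put $c_1=\cos\theta+v$, $c_2=1+v\cos\theta$. For the center of mass
polarizations $\vec A=(\cos\theta,0,-\sin\theta)$ and $\vec A=\hat y$, the fields to
be used in Eq.~(\ref{induced}) are respectively
\begin{align*}
\vec E&=-i{\rm q}'(\zeta c_1,0,-\sin\theta),& \vec B&=-i{\rm q}'\zeta c_2\,\hat y,\\
\vec E&=-i{\rm q}'\zeta c_2\,\hat y,& \vec B&=i{\rm q}'(\zeta c_1,0,-\sin\theta).
\end{align*}
The scattering coefficients of Section 2.5 of Ref.~\cite{GV} are defined, with
$\varepsilon_s=Q^2/(q_0{\rm q})$ and a transverse polarization $\vec\epsilon$ of the
virtual photon, by
\begin{align*}
\varepsilon_s\zeta\calj^0/\caln&=a^lA_z+ib_2^lA_z\sigma_y
+iA_y\sin\theta\,(b_1^l\sigma_x+b_3^l\sigma_z),\\
-\vec\epsilon\cdot\vec\calj/\caln&=(a^t+ib_2^t\sigma_y)\,\vec A\cdot\vec\epsilon
+(a'^t+ib_2'^t\sigma_y)A_z\epsilon_x\sin\theta\\
&\quad+i(b_1^t\sigma_x+b_3^t\sigma_z)A_z\epsilon_y\sin\theta
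+i(b_1'^t\sigma_x+b_3'^t\sigma_z)A_y\epsilon_x\sin^2\theta .
\end{align*}
Inserting the fields, we obtain in units of ${\rm q}'/\caln$
\begin{gather*}
a^l=\varepsilon_s\zeta\chi_1,\qquad
\frac{b_1^l}{c_1}=\frac{b_2^l}{c_2}=\frac{\varepsilon_s\zeta^2\chi_3}{\sin\theta},\qquad
b_3^l=-\varepsilon_s\zeta\chi_6,\qquad a^t=-c_1a'^t=\zeta c_1\chi_2,\\
b_1^t=-b_2'^t=\frac{\chi_4}{\sin\theta},\qquad b_1'^t=b_2^t=0,\qquad
\frac{b_3^t}{c_1}=\frac{b_3'^t}{c_2}=-\frac{\zeta\chi_5}{\sin^2\theta}.
\end{gather*}
With Eq.~(\ref{dict}) these are the twelve non Born coefficients listed in
Section 3.7 of Ref.~\cite{GV}. This establishes Eq.~(\ref{induced}).

\section{The BH and Born amplitudes to order $\omega^0$}

In the Dirac representation, with $\vec A'=\vec n\times\vec A$, we define
\[
\Xi=(\gamma\cdot A)(\gamma\cdot q')
=\omega\,(\vec\alpha\cdot\vec A+i\vec\Sigma\cdot\vec A'),\qquad
{\cal P}(p)=\frac{\gamma\cdot p+m}{2m}.
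\]
The real photon vertex is $A\cdot\Gamma(-q')=\gamma\cdot A+\kappa\,\Xi/2m$. The Dirac
equation gives
\begin{align}
A_\mu L^{\mu\nu}&=A\cdot S_e\,j^\nu+\bar u(k')\left[\frac{\Xi\gamma^\nu}{2k'\cdot q'}
-\frac{\gamma^\nu\Xi}{2k\cdot q'}\right]u(k), \label{BL}\\
A_\mu H_B^{\mu\nu}&=A\cdot S_p\,\bar u(p')\Gamma^\nu(q)u(p)\nonumber\\
&\quad+\bar u(p')\left[\frac{\Xi\,(1+\kappa{\cal P}(p'))\,\Gamma^\nu}{2p'\cdot q'}
-\frac{\Gamma^\nu(1+\kappa{\cal P}(p))\,\Xi}{2p\cdot q'}\right]u(p)+O(\omega).
\label{BH}
\end{align}
We insert these in Eq.~(\ref{T}) and extract the term $(S/\omega)M$ of
Eq.~(\ref{low}). Then $M^e$ comes from the bracket in Eq.~(\ref{BL}), and
$M^p=M^{spin}+A\cdot S_p\,\delta M$. Here $M^{spin}$ comes from the bracket in
Eq.~(\ref{BH}), and
\begin{equation}
2m\,\delta M=\bar u(p')\;\hat\jmath\cdot\left[\Gamma(q)-\frac{q^2}{t}\Gamma(q-q')\right]u(p).
\label{dM}
\end{equation}
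To the order considered, all three terms can be evaluated with the spinors of
elastic scattering.

\subsection{Electron terms}

Let $u_\varphi$ be the real massless spinor of energy $K^0$, helicity $h/2$ and
direction $(\cos\varphi,0,\sin\varphi)$, so that $u(k)=u_\psi$ and $u(k')=u_{-\psi}$.
With $\varphi_\pm=(\varphi_2\pm\varphi_1)/2$,
\[
\bar u_{\varphi_1}\gamma^\nu u_{\varphi_2}
=2K^0(\cos\varphi_-,\ \cos\varphi_+,\ ih\sin\varphi_-,\ \sin\varphi_+).
\]
Its contraction with $J_\nu/4mK^0$ is
\[
\Theta(\varphi_1,\varphi_2)=G_E\cos\varphi_--ig\sigma_y\cos\varphi_+
-hg\sigma_x\sin\varphi_- .
\]
Put $\vartheta_\pm=(\vartheta\pm\psi)/2$. For $A_\parallel$ one has
$\Xi u(k)=2\omega\sin\vartheta_-\,u_\vartheta$ and
$\bar u(k')\Xi=-2\omega\sin\vartheta_+\,\bar u_\vartheta$. For $A_\perp$ these are
multiplied by $-ih$ and $ih$ respectively. The denominators are
$2k\cdot q'=4K^0\omega\sin^2\vartheta_-$ and $2k'\cdot q'=4K^0\omega\sin^2\vartheta_+$.
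Taking account of the sign of the BH term in Eq.~(\ref{T}), we get
\[
M^e_\parallel=\frac{1}{2K^0}\left[\frac{\Theta(\vartheta,\psi)}{\sin\vartheta_+}
+\frac{\Theta(-\psi,\vartheta)}{\sin\vartheta_-}\right],\qquad
M^e_\perp=\frac{ih}{2K^0}\left[\frac{\Theta(\vartheta,\psi)}{\sin\vartheta_+}
-\frac{\Theta(-\psi,\vartheta)}{\sin\vartheta_-}\right].
\]
With $2\sin\vartheta_+\sin\vartheta_-=r-x$ and $K^0=m\eta/s$, these reduce to
Eqs.~(\ref{Mepar}, \ref{Meperp}).

\subsection{Proton terms}

We write $u(p)=\Omega u_0$ and $\bar u(p')=\bar u_0\Omega$, where $u_0$ is a spinor at
rest and $\Omega$ is the boost with $\Omega^2=\zeta-\eta\alpha_z$. A matrix $O$ which
anticommutes with $\alpha_z$ satisfies $\Omega O\Omega=O$, and one which commutes
satisfies $\Omega O\Omega=O(\zeta-\eta\alpha_z)$. Since
$\hat\jmath\cdot\Gamma(q)=(\gamma\cdot\hat\jmath)(F_1+\eta F_2\gamma^z)$, the
$2\times2$ blocks of $\tilde\Gamma=\Omega\,\hat\jmath\cdot\Gamma(q)\,\Omega$ are
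\[
\tilde\Gamma_{11}=M_0=rG_E+g\sigma_h\sigma_z,\quad
\tilde\Gamma_{12}=\zeta(r\eta F_2\sigma_z-F_1\sigma_h),\quad
\tilde\Gamma_{21}=\zeta(r\eta F_2\sigma_z+F_1\sigma_h),
\]
where $\sigma_h=\sigma_x+ihs\sigma_y$.

Moving the boosts through $\Xi$ expresses it in the rest frame of the final ($f$) or
initial ($i$) proton. There $\cal P$ projects on the upper components, and the
photon energy cancels against the denominator. Hence
\begin{equation}
2mM^{spin}=i\mu\left(\vec\sigma\cdot\vec A'_f\,M_0-M_0\,\vec\sigma\cdot\vec A'_i\right)
+\vec\sigma\cdot\vec A_f\,\tilde\Gamma_{21}-\tilde\Gamma_{12}\,\vec\sigma\cdot\vec A_i .
\label{spin}
\end{equation}
For $A_\parallel$ one has $\vec A_{f,i}=\vec e_\pm$ and $\vec A'_{f,i}=\hat y$. For
$A_\perp$ one has $\vec A_{f,i}=\hat y$ and $\vec A'_{f,i}=-\vec e_\pm$. The aberration
formula gives $\vec e_\pm=(z\mp v,\,0,\,-x/\zeta)/(1\mp vz)$, so that
\[
\vec e_++\vec e_-=\frac2D\,(z,0,-\zeta x),\qquad
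\vec e_+-\vec e_-=-\frac{2\eta x}{D}\,(\zeta x,0,z).
\]

For $A_\perp$ the product $A\cdot S_p$ vanishes, and the two parts of
Eq.~(\ref{spin}) follow from
\begin{align*}
\vec\sigma\cdot\vec e_+\,M_0-M_0\,\vec\sigma\cdot\vec e_-&=\frac2D
\left[\zeta hsg\,x(\eta x+i\sigma_y)+(g-\eta rxG_E)(\zeta x\sigma_x+z\sigma_z)\right],\\
\sigma_y\tilde\Gamma_{21}-\tilde\Gamma_{12}\sigma_y&=2i\zeta\,(hsF_1+r\eta F_2\sigma_x).
\end{align*}
This is Eq.~(\ref{Mpperp}).

For $A_\parallel$, Eq.~(\ref{spin}) gives
\begin{equation}
mM^{spin}_\parallel=-\mu hsg\,\sigma_z
+\frac{\zeta F_1}{D}\left[z+\eta x\,(z\sigma_h+\zeta hsx)\,\sigma_z\right]
-\frac{\zeta r\eta F_2z}{D}\,(\eta x+i\sigma_y). \label{spinpar}
\end{equation}
It remains to compute Eq.~(\ref{dM}), which has two parts. Since
$q^2-t=-2Q\omega z$, the variation of $F_1/q^2$ and $F_2/q^2$ contributes to
$m\,\delta M/\omega$ the term
\[
\frac z\eta\left[r(\dot F_1-\tau\dot F_2)+\eta\dot G_M\sigma_h\sigma_z-M_0\right]
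=\frac z\eta\left[\dot M_0-M_0+r\tau F_2-\frac g2\,\sigma_h\sigma_z\right].
\]
The change of momentum in the Pauli coupling,
$-F_2[\gamma\cdot\hat\jmath,\gamma\cdot q']/4m$, contributes
\[
\frac{F_2}{2}\left[z\,(\sigma_h\sigma_z-r\eta)+\zeta hsx\,\sigma_z\right].
\]
Multiplying their sum by $\omega A\cdot S_p=2\eta\zeta x/D$, we obtain
\[
m\,A\cdot S_p\,\delta M=\frac{\zeta x}{D}\left[2z(\dot M_0-M_0)+r\tau F_2z
-\eta F_1z\,\sigma_h\sigma_z+\eta\zeta F_2hsx\,\sigma_z\right].
\]
When this is added to Eq.~(\ref{spinpar}), the terms in $F_1\sigma_h\sigma_z$ and in
$r\tau F_2$ cancel, and Eq.~(\ref{Mppar}) results.

As a check, $\mu$ drops out of $\langle M_0,M^p_\parallel\rangle$. Moreover the form
factors enter it only through $G_E^2$, $g^2$ and their derivatives, because
$F_1G_E+\eta F_2g=(G_E^2+g^2)/\zeta^2$. Both properties are required by the theorem
of Ref.~\cite{BK}.

\begin{thebibliography}{99}

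\bibitem{GLT} P.A.M. Guichon, G.Q. Liu and A.W. Thomas, Nucl. Phys. A591 (1995) 606.

\bibitem{Dre97} D. Drechsel, G. Kn\"ochlein, A. Metz and S. Scherer,
Phys. Rev. C55 (1997) 424.

\bibitem{Dre98} D. Drechsel, G. Kn\"ochlein, A.Yu. Korchin, A. Metz and S. Scherer,
Phys. Rev. C57 (1998) 941, nucl-th/9704064.

\bibitem{GV} P.A.M. Guichon and M. Vanderhaeghen, Prog. Part. Nucl. Phys. 41 (1998)
125, hep-ph/9806305.

\bibitem{Vdh97} M. Vanderhaeghen, Phys. Lett. B402 (1997) 243.

\bibitem{FPS} H. Fonvieille, B. Pasquini and N. Sparveris, Prog. Part. Nucl. Phys.
113 (2020) 103754, arXiv:1910.11071.

\bibitem{Roche} J. Roche {\it et al.}, Phys. Rev. Lett. 85 (2000) 708.

\bibitem{Li} R. Li {\it et al.}, Nature 611 (2022) 265.

\bibitem{Doria} L. Doria {\it et al.}, Phys. Rev. C92 (2015) 054307, arXiv:1505.06106.

\bibitem{Pas01} B. Pasquini, M. Gorchtein, D. Drechsel, A. Metz and M. Vanderhaeghen,
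Eur. Phys. J. A11 (2001) 185.

\bibitem{Dan26} I. Danilkin, B. Pasquini, M. Ronchi and M. Vanderhaeghen,
arXiv:2603.09831.

\bibitem{Low} F.E. Low, Phys. Rev. 110 (1958) 974.

\bibitem{BK} T.H. Burnett and N.M. Kroll, Phys. Rev. Lett. 20 (1968) 86.

\bibitem{Lvov} A.I. L'vov, S. Scherer, B. Pasquini, C. Unkmeir and D. Drechsel,
Phys. Rev. C64 (2001) 015203, hep-ph/0103172.

\bibitem{Gor} M. Gorchtein, Phys. Rev. C81 (2010) 015206, arXiv:0905.4331.

\bibitem{Bab} D. Babusci, G. Giordano, A.I. L'vov, G. Matone and A.M. Nathan,
Phys. Rev. C58 (1998) 1013.

\bibitem{HS} M. Heyssler and W.J. Stirling, Eur. Phys. J. C4 (1998) 289,
hep-ph/9707373.

\bibitem{RC} M. Vanderhaeghen {\it et al.}, Phys. Rev. C62 (2000) 025501,
hep-ph/0001100.

\end{thebibliography}

\end{document}
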